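\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\lct}{\mathrm{lct}}

\title{Fano varieties with prescribed selfmaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take any rational map from a projective space whose general fiber has
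non-negative Kodaira dimension. We show that the group of Cremona
transformations preserving its fibers is the full birational automorphism
group of a terminal Fano weighted hypersurface of Picard rank one.
Every right-angled Coxeter group, and the group $\GL_3(\ZZ)$, is obtained
from a birationally rigid K\"ahler--Einstein hypersurface of index one.
\end{abstract}

\maketitle

\section{Introduction.}
\label{section:intro}

Consider a Fano variety\footnote{The ground field is $\CC$. A linear system
is called movable if it has no fixed components.} $X$ of Picard rank one
whose singularities are terminal and $\QQ$-factorial. We ask which groups
can occur as $\Bir(X)$. Most of what is known comes from the following class
of varieties.

\begin{definition}
\label{definition:rigid}
We call $X$ birationally rigid if every movable linear system on $X$ is
mapped by some element of $\Bir(X)$ to a system $\mathcal{M}$ such that
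$(X,\lambda\mathcal{M})$ is canonical, where
$K_X+\lambda\mathcal{M}\equiv 0$.
\end{definition}

\begin{example}
\label{example:95}
The quasismooth members of the $95$ families of weighted Fano threefold
hypersurfaces of index one are birationally rigid, and $\Bir(X)$ is
generated by $\Aut(X)$ and finitely many involutions
(see \cite{CPR}, \cite{ChPa17}). For general members, the relations are
found in \cite{ChPa06}.
\end{example}

In higher dimensions, the typical result says that $\Bir(X)$ is finite
(see \cite{Pu02}, \cite{dF13}). Cheltsov \cite{Ch08} obtained infinite
discrete groups by showing that most of the general threefolds in
Example~\ref{example:95} have global log canonical threshold $1$, and by
extending Pukhlikov's theorem on direct products \cite{Pu05}. His varieties
are products, so their Picard rank is greater than one, and up to finite
index their groups are products of groups that already occur in dimension
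three.

Calabi--Yau varieties have a much larger known supply of discrete groups of
selfmaps (see \cite{CO15}, \cite{Ya21}, \cite{HSY22}). Our main result
transfers such groups to Fano varieties.

\begin{definition}
\label{definition:relative-Bir}
For a dominant rational map $\phi\colon\PP^n\dashrightarrow S$, put
$$
\Bir(\phi)=\Big\{\gamma\in\Bir\big(\PP^n\big)\ \Big\vert\
\phi\circ\gamma=\phi\Big\}.
$$
\end{definition}

\begin{theorem}
\label{theorem:main}
Suppose that the components of a general fiber of $\phi$ have non-negative
Kodaira dimension. Then in every sufficiently large dimension there is a Fano
hypersurface $X$ in a weighted projective space such that $X$ has terminal
singularities, $\mathrm{Cl}(X)\cong\ZZ$, and
$$
\Bir\big(X\big)\cong\Bir\big(\phi\big).
$$
\end{theorem}

No condition is imposed on the base locus of $\phi$ or on its special fibers.

\begin{corollary}
\label{corollary:groups}
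Each of the following groups is isomorphic to $\Bir(X)$ for some $X$ as in
Theorem~\ref{theorem:main}:
\begin{enumerate}
\item the group $\GL_n(\ZZ)$ for $n\leqslant 9$;
\item the birational automorphism group, over the function field of the
parameter space, of the generic Calabi--Yau complete intersection of members
of base point free linear systems on a smooth projective rational variety;
\item the centralizer in $\Bir(F)$ of a finite group $H\subset\Aut(F)$, where
$F$ has non-negative Kodaira dimension and $F/H$ is rational.
\end{enumerate}
\end{corollary}

For many groups we can also keep the special properties of the threefolds
studied in \cite{Ch08}. Recall that $\lct(X)\geqslant 1$ means that $(X,B)$
is log canonical for all effective $\QQ$-divisors $B\equiv-K_X$. A
right-angled Coxeter group is given by a finite non-empty set of generators
of order two, with the only other relations saying that some of them commute.

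\begin{theorem}
\label{theorem:rigid}
Let $\Gamma$ be a right-angled Coxeter group or the group $\GL_3(\ZZ)$. Then
in every sufficiently large dimension there is a weighted hypersurface $X$
with terminal singularities such that $\mathcal{O}_X(1)\cong\mathcal{O}_X(-K_X)$
generates $\mathrm{Cl}(X)$, the variety $X$ is birationally rigid,
$\lct(X)\geqslant 1$, and $\Bir(X)\cong\Gamma$.
\end{theorem}

A log terminal Fano variety of dimension $n$ with $\lct(X)>n/(n+1)$ is
K-stable by \cite{OS12}, so it has a singular K\"ahler--Einstein metric by
\cite{LXZ22}.

\begin{corollary}
\label{corollary:KE}
The varieties in Theorem~\ref{theorem:rigid} are K-stable and
K\"ahler--Einstein.
\end{corollary}

\begin{example}
\label{example:groups}
For a birationally rigid Fano variety $X$, the group $\Bir(X)$ can be
\begin{itemize}
\item an infinite group with Kazhdan's property (T), namely $\GL_3(\ZZ)$;
\item a cocompact lattice of isometries of hyperbolic three-space, namely the
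reflection group of the right-angled dodecahedron;
\item a Gromov hyperbolic group of arbitrarily large virtual cohomological
dimension, since such right-angled Coxeter groups exist by \cite{JS03}.
\end{itemize}
We have not found Fano varieties with any of these properties in the
literature.
\end{example}

Our varieties are singular, and their dimensions are enormous. We do not know
whether these groups occur for smooth Fano varieties, or whether $\GL_n(\ZZ)$
occurs for $n\geqslant 10$.

The hypersurface $X$ has two sets of variables. The group acts on the first
set, which enters the equation only through invariants. The variables of the
second set have very large weights, and we show that they contribute almost
nothing to the singularities of linear systems. The use of inversion of
adjunction along fibers comes from Pukhlikov's papers \cite{Pu05} and
\cite{Pu15}, and large weights were used to bound multiplicities by Johnson
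and Koll\'ar \cite{JK01}.

The material is arranged as follows:
\begin{itemize}
\item Section~\ref{section:the-proof} deduces Theorem~\ref{theorem:main} from
Lemmas~\ref{lemma:general} and \ref{lemma:key};
\item Sections~\ref{section:valuations} and \ref{section:general} contain the
proofs of Lemmas~\ref{lemma:key} and \ref{lemma:general}, respectively;
\item Section~\ref{section:rigid} gives a criterion for our hypersurfaces to
be birationally rigid;
\item Sections~\ref{section:Coxeter} and \ref{section:arithmetic} prove
Theorem~\ref{theorem:rigid} and Corollary~\ref{corollary:groups}.
\end{itemize}

\section{The proof of the main theorem.}
\label{section:the-proof}

We start with a construction that serves for both theorems.

Let $z=(z_1,\ldots,z_r)$ be variables of positive integer weights
$\omega_1,\ldots,\omega_r$, and put $\delta=\sum\omega_i$. Let
$G\colon\Af^r\to\Af^s$ be given by non-constant quasihomogeneous polynomials
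$g_1,\ldots,g_s$ of degrees $d_1,\ldots,d_s$. Denote by $\Gamma(G)$ the group
of $\CC^*$-equivariant birational automorphisms $\gamma$ of $\Af^r$ such that
$G\circ\gamma=G$.

Fix an integer $c$ with $0\leqslant c<\delta$ and primes $q>p>24$. Put
$D=2pqd_1\cdots d_s$. Let $y=(y_1,\ldots,y_N)$ be variables of weights
$a_1,\ldots,a_N$, of which $N_p$ have weight $p$, $N_q$ have weight $q$, and
the remaining $N_D$ have weight $D$. We require that $N_p,N_q\geqslant 8D$,
that $N_D$ is sufficiently large with respect to all the other numbers, and
that
$$
pN_p+qN_q+DN_D+c=2e
$$
for a multiple $e$ of $D$. Once $pN_p+qN_q+c$ is divisible by $D$, the last
condition only fixes the parity of $N_D$. Adding the even number $D/p$ to
$N_p$ switches this parity. So $N$ can be any sufficiently large integer.

Let $t_1,\ldots,t_s,w$ have weights $d_1,\ldots,d_s,e$, and put
$$
\Phi(t,y,w)=w^3+P(t,y)w+Q(t,y),\qquad \Delta=4P^3+27Q^2,
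$$
where $P$ and $Q$ are general quasihomogeneous polynomials of degrees $2e$
and $3e$. Put
$$
R=\CC[z,y,w]\big/\big(\Phi(G(z),y,w)\big),\qquad
\hat{X}=\mathrm{Spec}(R),\qquad X=\mathrm{Proj}(R).
$$
For $\tau\in\Af^s$, let $V_\tau\subset\Af^{N+1}$ be given by
$\Phi(\tau,y,w)=0$. The fiber of $\hat{X}\to\Af^r$ over $z$ is $V_{G(z)}$.

Every $f\in R$ is uniquely a combination of the monomials $y^\alpha w^i$ with
$i\leqslant 2$, with coefficients in $\CC[z]$. Let $\deg_y(f)$ be the largest
weight of a monomial $y^\alpha w^i$ that occurs. We define $\deg_y$ on
$\CC[V_\tau]$ in the same way, and we call an isomorphism
$V_\tau\to V_{\tau'}$ \emph{filtered} if it preserves $\deg_y$. We call it a
\emph{scaling} if, for some $\rho\in\CC^*$, we have
$\tau'_j=\rho^{d_j}\tau_j$ and the isomorphism is
$(y_i,w)\mapsto(\rho^{a_i}y_i,\rho^ew)$.

\begin{lemma}
\label{lemma:general}
The following assertions hold:
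\begin{enumerate}
\item $V_0$ is smooth outside the origin, and $\hat{X}$ is smooth outside
$\Sigma=\{G=y=w=0\}$;
\item for every $(\tau,y^0)\ne(0,0)$, the log canonical threshold of the
function $\Delta(\tau,y)$ on $\Af^N$ at the point $y^0$ is at least $2/3$;
\item for general $z\in\Af^r$ and every $\tau'\in\Af^s$, every filtered
isomorphism $V_{G(z)}\to V_{\tau'}$ is a scaling.
\end{enumerate}
\end{lemma}

\begin{proof}
This is done in Section~\ref{section:general}.
\end{proof}

By (1), the polynomial $\Phi(0,y,w)$ is irreducible. It is the leading part of
$\Phi$ with respect to the weights of $y$ and $w$. So $R$ is a domain, all
$V_\tau$ are irreducible, and $\deg_y$ is additive on products.

The singular locus of the hypersurface $\hat{X}$ has codimension at least
$4$, so $R$ is factorial by \cite[XI, Corollaire~3.14]{SGA2}. The group
$\CC^*$ acts freely wherever a variable of weight $p$ and a variable of
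weight $q$ are non-zero, hence outside codimension $2$. So
$\mathrm{Cl}(X)\cong\ZZ$ is generated by $\mathcal{O}_X(1)$, and a movable
linear system on $X$ is a subspace $\mathcal{M}\subset R_m$ whose elements
have no common factor. The canonical module of $R$ is generated by the form
$$
\Omega=\frac{dz\wedge dy}{3w^2+P},
$$
where $dz=dz_1\wedge\cdots\wedge dz_r$ and $dy=dy_1\wedge\cdots\wedge dy_N$.
Its weight is $I=\delta-c>0$. Thus
$\mathcal{O}_X(-K_X)\cong\mathcal{O}_X(I)$.

The group $\Gamma(G)$ acts birationally on $\hat{X}$, fixing $y$ and $w$. We
have $\CC(\hat{X})=\CC(X)(\zeta)$, where $\zeta$ is a Laurent monomial in $y$
of degree $1$. Since $\zeta$ is invariant, we get an inclusion
$\Gamma(G)\subset\Bir(X)$.

\begin{lemma}
\label{lemma:lift}
Let $\hat{\chi}$ be a $\CC^*$-equivariant birational automorphism of
$\hat{X}$ that descends to a birational automorphism of $\Af^r$ and induces
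filtered isomorphisms on general fibers. Then the induced selfmap of $X$
belongs to $\Gamma(G)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:general}(3), the map $\hat{\chi}$ acts on the fiber over
a general $z$ as the scaling by a number $\rho(z)$. The function
$\rho=\hat{\chi}^*(\zeta)/\zeta$ is rational of degree $0$, and it lies in
$\CC(z)$. The automorphism $f\mapsto\rho^{-\deg f}\hat{\chi}^*(f)$ of
$\CC(\hat{X})$ agrees with $\hat{\chi}^*$ on $\CC(X)$, maps $\CC(z)$ onto
itself, and fixes $y$, $w$ and all $g_j$.
\end{proof}

We compute discrepancies on the cone $\hat{X}$. For a rational
$\ell$-canonical form $\Theta$ on some variety and a valuation
$v=\kappa\,\ord_F$, where $F$ is a prime divisor over the variety and
$\kappa\in\QQ_{>0}$, put
$$
A(\Theta,v)=\kappa\Big(1+\ord_F(\Theta)/\ell\Big).
$$
Put $A(\Theta,v)=0$ if $v$ is trivial. By the ramification formula, this
number does not change when $\Theta$ and $v$ are extended to a finite
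extension of the function field.

Let $E$ be a prime divisor over $X$. For every $\nu\in\QQ$, we can extend
$\ord_E$ to $\CC(\hat{X})$ by the rule
$v(\sum f_k\zeta^k)=\min(\ord_E(f_k)+k\nu)$. On homogeneous elements, these
extensions differ by multiples of the degree. If $\Theta$ is homogeneous of
weight $\ell\theta$, then
$\Theta=\zeta^{\ell\theta}\Theta_X\otimes(d\zeta/\zeta)^\ell$ for an
$\ell$-canonical form $\Theta_X$ on $X$. Since $v$ is a monomial valuation, we
have
\begin{equation}
\label{equation:cone}
A(\Theta,v)=1+\ord_E(\Theta_X)/\ell+\theta\nu.
\end{equation}
In particular, adding $\epsilon\deg$ to $v$ adds $\epsilon\theta$ to
$A(\Theta,v)$. The same rule holds for invariant valuations on any variety
with a $\CC^*$-action.

From now on, we let $v$ be the unique such extension of $\ord_E$ that
satisfies
\begin{equation}
\label{equation:normalization}
\min_{i,j}\Big\{v(y_i)/a_i,\ v(g_j)/d_j\Big\}=0.
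\end{equation}
Then $v(w)\geqslant 0$, but $v(z_i)$ may be negative. Let $u$ be the
restriction of $v$ to $\CC(z)$. It is trivial or a rational multiple of a
divisorial valuation. Put
$$
b=A(\Omega,v)-A(dz,u),\qquad
\epsilon=\max\Big\{0,\ -u(z_1)/\omega_1,\ \ldots,\ -u(z_r)/\omega_r\Big\}.
$$
The valuation $v+\epsilon\deg$ is non-negative on $R$ and vanishes on one of
the coordinates. Trivializing by powers of this coordinate and using
\eqref{equation:cone}, we get
\begin{equation}
\label{equation:discrepancy}
1+a(E,X)=A(dz,u)+b+I\epsilon,\qquad
\ord_E\big(\{f=0\}\big)=v(f)+m\epsilon,
\end{equation}
where $a(E,X)$ is the discrepancy and $f\in R_m$.

For $f\in R$, let $u(f)$ be the minimum of $u$ on the coefficients of $f$.
Clearly $u(f)\leqslant v(f)$. We write $u(\mathcal{M})$ and $v(\mathcal{M})$
for the minima over a linear system.

\begin{lemma}
\label{lemma:key}
We have $b\geqslant 0$, and
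$$
v(f)\leqslant u(f)+\frac{12\deg_y(f)}{p}\,b
$$
for every non-zero $f\in R$. Moreover, one of the following cases occurs:
\begin{itemize}
\item[(i)] $b\geqslant 2$;
\item[(ii)] $v$ takes integer values, $b\in\ZZ$, and $u$ is non-trivial;
\item[(iii)] $u$ is trivial, $b=1$, and $E$ is a divisor on $X$.
\end{itemize}
If $\epsilon=0$ and $E$ is exceptional over $X$, then $a(E,X)\geqslant 1$.
\end{lemma}

\begin{proof}
This is done in Section~\ref{section:valuations}, using only parts (1) and
(2) of Lemma~\ref{lemma:general}.
\end{proof}

Now let $\phi$ be as in Theorem~\ref{theorem:main}. Write
$\phi=(F_0:\cdots:F_l)$, where the $F_i$ are non-zero forms of the same
degree in $z_1,\ldots,z_{n+1}$ without a common factor. For the rest of this
section, put
$$
r=n+2,\qquad \omega_1=\cdots=\omega_r=1,\qquad
G=\big(z_1,\ z_rF_0,\ \ldots,\ z_rF_l\big),\qquad c=0.
$$
Then $I=r$, and the set $\{G=0\}$ has codimension at least $2$ in $\Af^r$.

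\begin{lemma}
\label{lemma:group}
We have $\Gamma(G)\cong\Bir(\phi)$.
\end{lemma}

\begin{proof}
Put $x=z_rF_0/z_1^{1+\deg F_0}$. Then $\CC(z)=\CC(\PP^n)(x,z_1)$, and the
$g_j$ generate the subfield $\CC(S)(x,z_1)$. So an element of $\Gamma(G)$ is
the same as a family $\gamma_x\in\Bir(\phi)$ that depends rationally on $x$.
For a general point $o\in\PP^n$, the image of $x\mapsto\gamma_x(o)$ lies in a
fiber of $\phi$ and passes through a general point of $\PP^n$. The components
of a general fiber are not uniruled, so the family is constant.
\end{proof}

Choose a smooth variety $W$ with a $\CC^*$-action that is equivariantly
birational to $\Af^r$ and on which $G$ is a projective morphism to $\Af^s$.
By the assumption on the Kodaira dimension, the sheaf
$G_*\mathcal{O}_W(\ell K_W)$ is non-zero for some $\ell$. Since $\Af^s$ is
affine, there is a non-zero regular $\ell$-canonical form $\eta$ on $W$, and
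we may take it homogeneous of some weight $\ell\theta$. Multiplying it by a
power of $g_1$, we may assume that $\theta>0$.

The valuation $u$ has a center on $W$, because $u(g_j)\geqslant 0$. So
\begin{equation}
\label{equation:eta}
A(\eta,u)\geqslant 0,\quad\text{and}\quad
A(\eta,u)\geqslant 1\ \text{in case (ii)}.
\end{equation}
The number $\theta$ was chosen using only $G$. We take $p>24\theta$.

\begin{lemma}
\label{lemma:terminal}
The variety $X$ has terminal singularities.
\end{lemma}

\begin{proof}
Let $E$ be exceptional over $X$. By Lemma~\ref{lemma:key}, we may assume that
$\epsilon>0$. The valuation $u'=u+\epsilon\deg$ has a center on $\Af^r$ and
vanishes on some $z_i$. Since $\deg z_i=1$, it takes integer values. Its
center lies in $\{G=0\}$, so $A(dz,u')\geqslant 2$. Now
\eqref{equation:discrepancy} gives $1+a(E,X)=A(dz,u')+b\geqslant 2$.
\end{proof}

Take any $\chi\in\Bir(X)$. We must show that $\chi\in\Gamma(G)$. Choose $m$
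such that $-mK_X$ is very ample, and let $\mathcal{M}\subset R_k$ be the
proper transform of $|-mK_X|$ under $\chi^{-1}$. Let $j$ be the maximum of
$\deg_y$ on $\mathcal{M}$.

\begin{lemma}
\label{lemma:degree}
We have $j\leqslant\theta m$.
\end{lemma}

\begin{proof}
We may assume that $j>0$. Put $\lambda=\theta/j$, and replace $\eta$ by a
power so that $\ell\lambda\in\ZZ$. Take $f\in\mathcal{M}$ with $\deg_y(f)=j$,
and let $h\in\CC[z]$ be a non-zero coefficient of $f$ at a monomial of
weight~$j$. Then $\deg h=k-j$. The form
$$
\Theta=\frac{\eta}{(dz)^\ell}\,h^{\ell\lambda}\,\Omega^\ell
$$
has weight $\ell\theta+\ell\lambda(k-j)=\ell\lambda k$. For every prime
divisor $E$ over $X$, we claim that
\begin{equation}
\label{equation:adjoint}
A(\Theta,v)-\lambda v(\mathcal{M})\geqslant 1.
\end{equation}
Indeed, we have $A(\Theta,v)=A(\eta,u)+b+\lambda u(h)$, while
$v(\mathcal{M})\leqslant v(f)\leqslant u(h)+12jb/p$ by Lemma~\ref{lemma:key}.
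So the left hand side of \eqref{equation:adjoint} is at least
$$
A(\eta,u)+\big(1-12\theta/p\big)b\geqslant A(\eta,u)+b/2.
$$
This settles cases (i) and (ii) by \eqref{equation:eta}. In case (iii), we
have $A(\Theta,v)=1$ and $v(\mathcal{M})=0$.

The form $\Theta/f^{\ell\lambda}$ has weight $0$, so it gives an
$\ell$-canonical form $\Theta_X$ on $X$. By \eqref{equation:cone} and
\eqref{equation:adjoint},
$$
\ord_E(\Theta_X)+\ell\lambda\big(v(f)-v(\mathcal{M})\big)\geqslant 0.
$$
Let $X'$ be a smooth projective model of $X$ on which $\chi$ is a morphism,
and let $\mathcal{M}'$ be the proper transform of $\mathcal{M}$. For
$E\subset X'$, the number $v(f)-v(\mathcal{M})$ is the multiplicity of $E$ in
the member of $\mathcal{M}'$ given by $f$. So $K_{X'}+\lambda\mathcal{M}'$ is
$\QQ$-linearly equivalent to an effective divisor. Its direct image under
$\chi$ is $(1-\lambda m)K_X$, and therefore $\lambda m\geqslant 1$.
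\end{proof}

\begin{lemma}
\label{lemma:base}
The functions $\chi^*(z_i/z_1)$ lie in $\CC(z)$.
\end{lemma}

\begin{proof}
Write $\chi^*(z_i/z_1)=f_i/f_1$, where $f_1,\ldots,f_r\in R$ are homogeneous
and have no common factor. Since $R$ is factorial, the element of
$\mathcal{M}$ that corresponds to $z_i^{mr}$ is divisible by $f_i^{mr}$. So
Lemma~\ref{lemma:degree} gives $\deg_y(f_i)\leqslant\theta/r<p$. The weights
of $y$ and $w$ are at least $p$, so $f_i\in\CC[z]$.
\end{proof}

Lift $\chi$ to the equivariant birational automorphism $\hat{\chi}$ of
$\hat{X}$ that fixes $z_1$. Applying Lemma~\ref{lemma:base} to $\chi$ and
$\chi^{-1}$, we see that $\hat{\chi}$ descends to a birational automorphism
of $\Af^r$.

\begin{lemma}
\label{lemma:fibers}
The map $\hat{\chi}$ induces filtered isomorphisms on general fibers of
$\hat{X}\to\Af^r$.
\end{lemma}

\begin{proof}
Fix a general point $z$, and let $x$ be a variable of weight $1$. The fiber
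$V_{G(z)}$ is the open subset $x\ne 0$ of the weighted hypersurface $X_z$
given by $\Phi(G(xz),y,w)=0$. This hypersurface arises from our construction
with $r=1$ and $c=0$, so its index is $1$. Parts (1) and (2) of
Lemma~\ref{lemma:general} hold for it, because $V_{G(z)}$ is smooth and $V_0$
is smooth outside the origin. So Lemma~\ref{lemma:key} applies to $X_z$.

By \eqref{equation:normalization}, the valuation $u$ is now a non-negative
multiple of $\ord_x$. So $\epsilon=0$, and $X_z$ is terminal. If
$\mathcal{H}\subset|-mK_{X_z}|$ is movable, then $u(\mathcal{H})=0$. So the
log discrepancy of the pair $(X_z,\frac{1}{m}\mathcal{H})$ at an exceptional
divisor is
$$
A(dx,u)+b-v(\mathcal{H})/m\geqslant A(dx,u)+b/2\geqslant 1.
$$
Thus this pair is canonical.

By Remark~\ref{remark:NF} below, every birational map between two such
varieties $X_z$ and $X_{z'}$ is an isomorphism. It preserves the
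anticanonical class, so it comes from an isomorphism of the graded coordinate
rings. Their parts of degree $1$ are spanned by $x$, so we may assume that
$x$ is mapped to $x$. Putting $x=1$, we get a filtered isomorphism.
\end{proof}

\begin{remark}
\label{remark:NF}
We use the Noether--Fano inequality in the following form
(see \cite[Theorem~4.2]{Co95}, \cite{Ch05}). Let $Y$ be a terminal
$\QQ$-factorial Fano variety of Picard rank one. Suppose that the condition
of Definition~\ref{definition:rigid} can always be achieved by elements of a
subgroup $\Gamma_0\subset\Bir(Y)$. Then every birational map from $Y$ to the
total space of a Mori fiber space becomes an isomorphism after composition
with an element of $\Gamma_0$.
\end{remark}

Lemmas~\ref{lemma:lift} and \ref{lemma:fibers} show that
$\Bir(X)=\Gamma(G)$. Together with Lemmas~\ref{lemma:group} and
\ref{lemma:terminal}, this proves Theorem~\ref{theorem:main}.

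\section{Valuations.}
\label{section:valuations}

Here we prove Lemma~\ref{lemma:key}. The weights $\omega_i$ and the number
$c$ are again arbitrary.

\begin{remark}
\label{remark:lct}
We need the following facts about smooth varieties
(see \cite[Sections~7, 8]{Ko97}). If $F$ is a smooth divisor that is not a
component of an effective $\QQ$-divisor $B$ on $T$, then $(T,F+B)$ is log
canonical near a point of $F$ if and only if $(F,B\vert_F)$ is. The log
canonical threshold of a function at a point is at least the inverse of its
multiplicity. It does not increase when the function is restricted to a
smooth subvariety, or replaced by its part of lowest weight for some positive
weights of local coordinates. For functions in disjoint sets of variables, we
have $\lct(f_1+f_2)=\min\{1,\lct(f_1)+\lct(f_2)\}$.
\end{remark}

Put $\beta=A(dz\wedge dy,v)-A(dz,u)$. Then
\begin{equation}
\label{equation:b-beta}
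b=\beta-v\big(3w^2+P\big).
\end{equation}
Let $\mathcal{O}\subset\CC(z)$ be the valuation ring of $u$, and let $\Bbbk$
be its residue field. Since $v(y_i)\geqslant 0$, the valuation $v$ has a
center on $\mathrm{Spec}(\mathcal{O}[y])$. This center lies in
$\Af^N_{\Bbbk}$.

\begin{lemma}
\label{lemma:adjunction}
Let $h\in\mathcal{O}[y]$ have non-zero reduction $\bar{h}\in\Bbbk[y]$. If
$(\Af^N_{\Bbbk},\lambda\,\mathrm{div}(\bar{h}))$ is log canonical at the
center of $v$, where $\lambda>0$, then $\lambda v(h)\leqslant\beta$.
\end{lemma}

\begin{proof}
If $u$ is trivial, this is the definition of log canonicity. Otherwise
$u=\kappa\,\ord_F$ for a smooth divisor $F$ on a smooth model $T$ of
$\CC(z)$, and we may assume that $h$ is regular on $T\times\Af^N$. By
Remark~\ref{remark:lct}, the pair
$$
\Big(T\times\Af^N,\ F\times\Af^N+\lambda\,\mathrm{div}(h)\Big)
$$
is log canonical at the center of $v$. Its log discrepancy at $v$ is
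$$
A(dz\wedge dy,v)-\kappa\,\ord_F(dz)-\kappa-\lambda v(h)=\beta-\lambda v(h).
\qedhere
$$
\end{proof}

We apply this lemma three times.

First take $h=\Delta(G(z),y)$. By \eqref{equation:normalization}, its
coefficients lie in $\mathcal{O}$, and the functions $g_j$ and $y_i$ do not
all vanish at the center of $v$. So Lemma~\ref{lemma:general}(2) gives
$v(\Delta)\leqslant 3\beta/2$. On $\hat{X}$ we have
$$
\Delta=\big(3w^2+P\big)^2\big(3w^2+4P\big),
$$
and $v$ is non-negative on both factors. So $v(3w^2+P)\leqslant 3\beta/4$,
and \eqref{equation:b-beta} gives
\begin{equation}
\label{equation:quarter}
0\leqslant\beta\leqslant 4b.
\end{equation}

Next take a non-zero $f\in R$, and put $j=\deg_y(f)$. Dividing $f$ by one of
its coefficients, we get an element $f'$ of the ring
$\mathcal{O}[y,w]/(\Phi)$ whose reduction is non-zero and which satisfies
$v(f')=v(f)-u(f)$. This ring is free of rank $3$ over $\mathcal{O}[y]$. Let
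$h\in\mathcal{O}[y]$ be the norm of $f'$. Then $f'$ divides $h$, so
$v(f')\leqslant v(h)$.

The reduction of $\Phi$ is irreducible over $\Bbbk$, because its leading part
$\Phi(0,y,w)$ is. So $\bar{h}\ne 0$. The weighted degree of $h$ is at most
$3j$, so its ordinary degree is at most $3j/p$, and the same bound holds for
the multiplicity of $\bar{h}$ at every point. Thus
$$
v(f)-u(f)\leqslant v(h)\leqslant 3j\beta/p\leqslant 12jb/p,
$$
which is the required inequality.

Finally, suppose that $v$ does not take integer values, that is,
$\nu=v(\zeta)\notin\ZZ$. On homogeneous elements of degree $k$, the values of
$v$ lie in $k\nu+\ZZ$. So $D\nu\in\ZZ$ by \eqref{equation:normalization}. One
of the numbers $p\nu$ and $q\nu$ is not an integer. Hence
$v(y_i)\geqslant 1/D$ for all variables of weight $p$, or for all variables
of weight $q$. Taking $h=y_1\cdots y_N$ and $\lambda=1$, we get
$\beta\geqslant 8$. So $b\geqslant 2$ by \eqref{equation:quarter}, and we are
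in case (i). If in addition $\epsilon=0$, then $u$ has a center on $\Af^r$,
so $A(dz,u)\geqslant 0$, and $a(E,X)\geqslant 1$ by
\eqref{equation:discrepancy}.

Suppose now that $v$ takes integer values. Then $A(\Omega,v)$, $A(dz,u)$ and
$b$ are integers. If $\epsilon=0$, then the center of $v$ on $\hat{X}$ is the
cone over the center of $E$. It is not contained in $\Sigma$ by
\eqref{equation:normalization}, so $\hat{X}$ is smooth at its general point.
Therefore $1+a(E,X)=A(\Omega,v)$ is at least $2$ if $E$ is exceptional, and
equals $1$ otherwise.

If $u$ is non-trivial, we are in case (ii). If $u$ is trivial, then
$\epsilon=0$ and $b=A(\Omega,v)$, so we are in case (i) or (iii). This proves
Lemma~\ref{lemma:key}.

\section{General equations.}
\label{section:general}

Here we prove Lemma~\ref{lemma:general}. Put $n=N_D$, and let
$\xi=(\xi_1,\ldots,\xi_n)$ be the variables of weight $D$ among the $y_i$.
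The number of the other variables $t_j$ and $y_i$ stays fixed as $n$ grows.
All their weights divide $D$, and $e/D\geqslant n/2$.

Forms of degree $3e$ have no common zero on $\Af^{s+N}\setminus 0$. So
Lemma~\ref{lemma:general}(1) follows from Bertini's theorem.

\begin{lemma}
\label{lemma:jets}
At every point of $\Af^{s+N}\setminus 0$, the gradients of $P$ and $Q$ with
respect to $\xi$ are not both zero, and every non-trivial linear combination
of their Hessian matrices with respect to $\xi$ has rank at least $4$.
\end{lemma}

\begin{proof}
Fix a point. Some form $h$ of degree $D$, which is a power of a variable,
does not vanish there. Multiplying powers of $h$ by linear and quadratic
forms in $\xi$, we see that the gradient of $P$ at this point can be any
vector, and its Hessian can be any symmetric matrix. The same holds for $Q$.
So the two conditions fail at this point in codimension at least $2n$ and
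$\binom{n-2}{2}-1$, respectively. Both numbers exceed $s+N$ for large $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:general}(2)]
We use Remark~\ref{remark:lct}, and restrict $\Delta$ to the affine space
through the given point on which only $\xi$ varies. We may assume that
$\Delta$ vanishes at this point.

Suppose that $(P,Q)\ne(0,0)$ at the point. The Hessian of $\Delta$ is the sum
of a non-trivial combination of the Hessians of $P$ and $Q$ and a matrix of
rank at most $2$. So it has rank at least $2$, and the threshold equals $1$.

Suppose that $P=Q=0$ and $dQ\ne 0$. By Lemma~\ref{lemma:jets}, the
restriction of $P$ to $\{Q=0\}$ has multiplicity $k\leqslant 2$. On a
suitable smooth surface germ with coordinates $x_1,x_2$, we have $Q=x_1$ and
$P\equiv x_2^k$ modulo $x_1$. For the weights $(3k,2)$, the lowest part of
$\Delta$ is $27x_1^2+4x_2^{3k}$. Its threshold is at least $1/2+1/6=2/3$.

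Suppose that $P=Q=0$ and $dQ=0$. Then $dP\ne 0$, and the Hessian of $Q$ has
rank at least $2$ on the kernel of $dP$. On a suitable smooth threefold germ
with coordinates $x_1,x_2,x_3$, we have $P=x_1$, and the quadratic part of
$Q$ is $x_2x_3$ modulo $x_1$. For the weights $(4,3,3)$, the lowest part of
$\Delta$ is $4x_1^3+27x_2^2x_3^2$. Its threshold is $5/6$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:general}(3)]
The triples $(P,Q,z)$ for which the assertion fails form a constructible set.
So it suffices to fix $\tau\ne 0$ and to prove the assertion for $V_\tau$ and
general $P$ and $Q$.

Since $e>D$, a filtered isomorphism $V_\tau\to V_{\tau'}$ has the form
$(y,w)\mapsto(\alpha(y),\mu w+f(y))$. Here $\mu\ne 0$, and $\alpha$ is an
automorphism of $\Af^N$ whose components have weighted degree at most $D$.
Comparing the coefficients of the two cubic equations, we get $f=0$ and
\begin{equation}
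\label{equation:symmetry}
P\big(\tau',\alpha(y)\big)=\mu^2P(\tau,y),\qquad
Q\big(\tau',\alpha(y)\big)=\mu^3Q(\tau,y).
\end{equation}
The triples $(\tau',\alpha,\mu)$ depend on $O(n^2)$ parameters.

Suppose that the points $x=(\tau,y)$ and $x'=(\tau',\alpha(y))$ lie in one
$\CC^*$-orbit for general $y$. Since $\tau\ne 0$, only finitely many
$\rho\in\CC^*$ map $\tau$ to $\tau'$, so one $\rho$ works for all $y$. Then
\eqref{equation:symmetry} gives $\mu=\rho^e$, and the isomorphism is a
scaling.

For any other triple, we claim that \eqref{equation:symmetry} imposes at
least $n^3/12$ independent linear conditions on $Q$. As $n$ is large, this
will finish the proof.

Suppose that we have chosen $k$ pairs of points $x,x'$ that give independent
conditions $Q(x')=\mu^3Q(x)$, and that $2k<\binom{n+2}{3}$. There is a
non-zero cubic form $h_1(\xi)$ that vanishes at these $2k$ points. Take a new
pair $x,x'$ with $y$ general. Then $h_1(x)\xi_1(x)\ne 0$.

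Forms of degree $D^2$ separate the orbits in $\Af^{s+N}\setminus 0$. Indeed,
each standard chart of the weighted projective space is a quotient by a
cyclic group of order at most $D$, whose invariants are generated by
monomials of ordinary degree at most $D$. So there is a form $h_2$ of degree
$D^2$ with $h_2(x')=0\ne h_2(x)$. The product of $h_1h_2$ with a suitable
power of $\xi_1$ has degree $3e$, satisfies the first $k$ conditions, and
violates the new one. The claim follows.
\end{proof}

\section{Birational rigidity.}
\label{section:rigid}

Let $G\colon\Af^r\to\Af^s$ be as at the beginning of
Section~\ref{section:the-proof}.

\begin{definition}
\label{definition:model}
A Calabi--Yau model of $G$ is a variety $W$ with function field $\CC(z)$ and
terminal singularities such that $G\colon W\to\Af^s$ is a projective morphism
and $dz$ generates $\mathcal{O}_W(K_W)$.
\end{definition}

Suppose that such a model is given. The prime divisors on $W$ correspond to
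the integer valued divisorial valuations $u$ such that $A(dz,u)=1$ and
$u(g_j)\geqslant 0$ for all $j$. They include all prime divisors on $\Af^r$.
The remaining ones are the poles of $z_1,\ldots,z_r$. They form a finite
set, which we denote by $\partial$.

The group $\Gamma(G)$ permutes the prime divisors on $W$. Indeed, for
$\gamma\in\Gamma(G)$, the form $\gamma^*(dz)$ is regular on a resolution of
$W$. So $\gamma^*(dz)/dz$ is a regular function on $W$. It is integral over
$\CC[g_1,\ldots,g_s]$, so it lies in $\CC[z]$. It has degree $0$, so it is
constant.

\begin{definition}
\label{definition:exchange}
An element $\gamma\in\Gamma(G)$ exchanges a divisor $B\in\partial$ if
$\gamma(\partial)\cap\partial=\partial\setminus\{B\}$.
\end{definition}

Such elements play the role of the untwisting involutions of \cite{CPR}.

\begin{proposition}
\label{proposition:rigid}
Suppose that $G$ has a Calabi--Yau model, and that every $B\in\partial$ is
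exchanged by some $\gamma_B\in\Gamma(G)$. Then the conclusion of
Theorem~\ref{theorem:rigid} holds for the group $\Gamma(G)$. This group is
generated by the $\gamma_B$ and by those of its elements that are biregular
on $\Af^r$.
\end{proposition}

\begin{proof}
There is a constant $C$ such that
\begin{equation}
\label{equation:Izumi}
u(h)\leqslant C\,k\,A(dz,u)
\end{equation}
for all non-zero $h\in\CC[z]$ of ordinary degree at most $k$ and all
divisorial valuations $u$ with a center on $W$. To see this, embed a
resolution of $W$ in a smooth projective variety with a fixed very ample
class. The polar divisor of $h$ is at most $k$ times the sum of the polar
divisors of the $z_i$. So the degree of the divisor of zeros of $h$, and
hence its multiplicity at every point, is at most $Ck$. Now
\eqref{equation:Izumi} follows from Remark~\ref{remark:lct}, because $dz$ is
regular on the resolution.

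Multiplying all $\omega_i$ by the same integer does not change $\Gamma(G)$.
So we may assume that $\omega_i\geqslant 2C$. Construct $X$ with $c=\delta-1$
and $p>\max\omega_i$. Then $I=1$.

Let $E$ be a prime divisor over $X$. The valuation $u$ has a center on $W$,
so $A(dz,u)+b\geqslant 1$ in each of the three cases of
Lemma~\ref{lemma:key}. If $\epsilon>0$, then $a(E,X)>0$ by
\eqref{equation:discrepancy}. The case $\epsilon=0$ is covered by
Lemma~\ref{lemma:key}. So $X$ is terminal.

Take a non-zero $f\in R_m$. Its coefficients have ordinary degree at most
$m/(2C)$, and $\deg_y(f)\leqslant m$. By \eqref{equation:Izumi} and
Lemma~\ref{lemma:key}, we have $v(f)\leqslant m(A(dz,u)+b)/2$. By
\eqref{equation:discrepancy}, the log discrepancy of
$(X,\frac{1}{m}\{f=0\})$ at $E$ is
\begin{equation}
\label{equation:half}
A(dz,u)+b-\frac{v(f)}{m}\geqslant\frac{A(dz,u)+b}{2}>0.
\end{equation}
So $\lct(X)\geqslant 1$.

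Let $\mathcal{M}\subset R_m$ be movable, and suppose that
$(X,\frac{1}{m}\mathcal{M})$ has negative discrepancy at an exceptional
divisor $E$. Then $A(dz,u)+b<2$ by \eqref{equation:half}. So we are in case
(ii), with $A(dz,u)=1$ and $b=0$. Thus $u=\ord_B$ for a prime divisor $B$ on
$W$, and Lemma~\ref{lemma:key} gives
$$
\mu=u(\mathcal{M})=v(\mathcal{M})>0.
$$
Since $\mathcal{M}$ has no common factor, the divisor $B$ belongs to
$\partial$.

The element $\gamma_B$ maps one prime divisor $\{h=0\}$ on $\Af^r$ to $B$,
and it maps all other prime divisors on $\Af^r$ to prime divisors on $\Af^r$.
Applying $\gamma_B^*$ to the coefficients of the elements of $\mathcal{M}$,
we get
$$
\gamma_B^*(\mathcal{M})=h^\mu\mathcal{M}',\qquad
\mathcal{M}'\subset R_{m-\mu\deg h}.
$$
So the proper transform of $\mathcal{M}$ has degree less than $m$. After
finitely many such steps the pair becomes canonical. Thus $X$ is birationally
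rigid, and $\Bir(X)$ is generated by the $\gamma_B$ and $\Aut(X)$ by
Remark~\ref{remark:NF}.

An automorphism of $X$ comes from a graded automorphism of $R$. The latter
preserves $\CC[z]$, because $p>\omega_i$, and therefore it preserves
$\deg_y$. So $\Aut(X)\subset\Gamma(G)$ by Lemma~\ref{lemma:lift}. The
function $\rho$ in the proof of that lemma has degree $0$ and satisfies
$\rho^{a_1}y_1\in R$, so it is constant. Hence the elements of $\Aut(X)$ are
biregular on $\Af^r$.
\end{proof}

\section{Coxeter groups.}
\label{section:Coxeter}

Let $\Gamma$ be a right-angled Coxeter group with generators indexed by
$i=1,\ldots,l$. Write $i\sim j$ if the generators $i$ and $j$ do not commute.
We construct a map $G$ to which Proposition~\ref{proposition:rigid} applies.
The use of covering involutions and of their action on the Picard group
follows the treatment of Wehler varieties by Cantat and Oguiso \cite{CO15}.

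Put $n_i=3+\#\{j\mid j\sim i\}$. Let $Y_i\subset\PP^{n_i+1}$ be the quadric
$$
x_{i0}\,x_{i\infty}=\bar{x}_i\cdot\bar{x}_i
$$
with coordinates $x_i=(x_{i0},\bar{x}_i,x_{i\infty})$, where
$\bar{x}_i\in\CC^{n_i}$. Let $o_i\in Y_i$ be the point $x_{i0}=\bar{x}_i=0$.
For every $i$, we impose three linear equations
$$
x_{i\infty}+\lambda_{ik}\cdot\bar{x}_i+c_{ik}x_{i0}=0,\qquad k=1,2,3.
$$
For every unordered pair $i\sim j$, we impose one bilinear equation
$$
x_{i\infty}x_{j\infty}+\cdots+c'_{ij}x_{i0}x_{j0}=0,
$$
in which all monomials except the first have independent coefficients.

Let $\Af^s$ be the space of all the coefficients, and let
$W\subset\Af^s\times\prod Y_i$ be given by these equations. We give
$x_{i0},\bar{x}_i,x_{i\infty}$ the weights $0,1,2$. The equations are then
homogeneous for unique positive weights of the coefficients.

The variety $W$ is a bundle of affine spaces over $\prod(Y_i\setminus o_i)$.
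So it is smooth, and $\mathrm{Pic}(W)$ is freely generated by the prime
divisors $B_i=\{x_{i0}=0\}$. On the complement of these divisors, we put
$x_{i0}=1$ and solve the equations for $c_{ik}$ and $c'_{ij}$. This
identifies the complement with an affine space $\Af^r$. Its coordinates $z$
are the $\bar{x}_i$ and the remaining coefficients, and they have positive
weights. Let $G\colon\Af^r\to\Af^s$ be the projection.

Exactly $n_i$ equations involve $x_i$, so $K_W\sim 0$ by adjunction. The
divisor of $dz$ is supported on the $B_i$, whose classes are independent, so
this divisor is zero. Thus $W$ is a Calabi--Yau model of $G$, and
$\partial=\{B_1,\ldots,B_l\}$.

Fix the coefficients and all $x_j$ with $j\ne i$. In general, the $n_i$
equations that involve $x_i$ cut out a line in $\PP^{n_i+1}$, which meets
$Y_i$ in two points. Interchanging these points defines an involution
$\sigma_i\in\Gamma(G)$. If $i\not\sim j$, then no equation involves both
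$x_i$ and $x_j$, so $\sigma_i$ and $\sigma_j$ commute.

\begin{lemma}
\label{lemma:reflection}
We have $\sigma_i(B_j)=B_j$ for $j\ne i$, and the class of $\sigma_i(B_i)$ is
$-B_i+2\sum_{j\sim i}B_j$.
\end{lemma}

\begin{proof}
The first assertion holds because $\sigma_i$ permutes the prime divisors on
$W$ and does not change $x_j$.

Over a point of $\prod(Y_j\setminus o_j)$, the $n_i$ linear forms in $x_i$
are arbitrary forms that vanish at the given point, apart from the
normalization of three of them. They are dependent in codimension $2$, and
the line that they cut out lies in $Y_i$ in codimension $2$. Outside these
loci, write their maximal minors as the Pl\"ucker vector $x_i\wedge x'$ of
the line. Its second point on $Y_i$ is given by the non-zero vector
$$
\langle x',x'\rangle x_i-2\langle x_i,x'\rangle x',
$$
where $\langle\ ,\ \rangle$ is the bilinear form of $Y_i$. This vector does
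not depend on the choice of $x'$. It is homogeneous of degree $-1$ in $x_i$
and of degree $2$ in each $x_j$ with $j\sim i$.
\end{proof}

So $\sigma_i$ exchanges $B_i$. The action of $\Gamma$ on $\mathrm{Pic}(W)$
given by Lemma~\ref{lemma:reflection} is dual to its geometric
representation, which is faithful by a theorem of Tits
\cite[V, \S4.4]{Bo68}. Thus the $\sigma_i$ generate a group isomorphic to
$\Gamma$.

\begin{lemma}
\label{lemma:no-automorphisms}
An element $\gamma\in\Gamma(G)$ that is biregular on $\Af^r$ is trivial.
\end{lemma}

\begin{proof}
The map $\gamma$ fixes all coefficients. The entries of the vector
$f=\gamma^*(\bar{x}_i)-\bar{x}_i$ are linear forms in the variables of
weight~$1$. For $k=2,3$, the function
$c_{i1}-c_{ik}=(\lambda_{ik}-\lambda_{i1})\cdot\bar{x}_i$ is invariant, so
$(\lambda_{ik}-\lambda_{i1})\cdot f=0$. The entries of
$\lambda_{ik}-\lambda_{i1}$ are independent linear forms, so the entries of
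$f$ lie in their span. The two spans for $k=2$ and $k=3$ meet only in zero.
Hence $f=0$.
\end{proof}

Proposition~\ref{proposition:rigid} now gives $\Gamma(G)\cong\Gamma$, and
proves Theorem~\ref{theorem:rigid} for right-angled Coxeter groups.

\section{Arithmetic groups.}
\label{section:arithmetic}

Let $C$ be the elliptic curve $y^2=x^3+ax+b$ over the field $K=\CC(a,b)$, and
let $O$ be its origin. The letters $a$, $b$ and $y$ have this meaning
throughout the section. We have $\mathrm{End}(C)=\ZZ$. The coordinate ring of
$C\setminus O$ is a localization of $\CC[x,y,a]$, so it is factorial, and
$C(K)=0$. Therefore, the group of $K$-automorphisms of the field $L_n=K(C^n)$
is $\GL_n(\ZZ)$. This remains true after a purely transcendental extension
of~$K$.

\begin{proof}[Proof of Corollary~\ref{corollary:groups}]
For (1), it is enough to show that a purely transcendental extension of $L_n$
is rational over $\CC$. We use the classical argument with plane cubics
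(cf.~\cite{Be98}). Consider the variety of tuples $(f,P_1,\ldots,P_n)$, where
$f$ is a non-singular ternary cubic form and the $P_i$ are points on
$\{f=0\}$. For $n\leqslant 9$, it is birational to a vector bundle over
$(\PP^2)^n$, so it is rational.

Define an origin $O$ on $\{f=0\}$ by requiring that $O+2P_1$ is cut out by a
line. The form $f$ also determines a differential on this curve. So we get a
Weierstrass equation with $n$ points. The tuple is recovered from these data
and a basis of $H^0(\mathcal{O}(O+2P_1))$, taken up to a scalar. So the
function field of our variety is $L_n(\mathrm{PGL}_3)$, as required.

For (2), apply Theorem~\ref{theorem:main} to the universal complete
intersection. It is a fiber product of projective bundles over the ambient
variety, so it is rational.

For (3), let $U$ be a faithful representation of $H$. The quotient
$(F\times U)/H$ is birational to a vector bundle over $F/H$, so it is
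rational. Let $\phi$ be its projection to $U/H$. By Galois descent, the group
$\Bir(\phi)$ consists of the birational automorphisms of $F\times U$ over $U$
that commute with $H$. As in Lemma~\ref{lemma:group}, they do not depend on
the point of $U$.
\end{proof}

It remains to prove Theorem~\ref{theorem:rigid} for $\GL_3(\ZZ)$. Let
$W_n\subset\Af^2\times(\PP^2)^n$ be the $n$-th fiber power of the family of
all Weierstrass cubics, and put $W=W_3$. Write $P_i=(x_i,y_i)$, and give
$x_i,y_i,a,b$ the weights $2,3,4,6$. Then $W$ is a complete intersection, and
its canonical sheaf is generated by the form
$$
\eta=da\wedge db\wedge\frac{dx_1}{y_1}\wedge\frac{dx_2}{y_2}\wedge
\frac{dx_3}{y_3}
$$
of weight $7$.

\begin{lemma}
\label{lemma:cube}
The variety $W$ has terminal singularities.
\end{lemma}

\begin{proof}
The variety $W_1$ is smooth. So $W_2$ is smooth outside its affine part,
which is given by
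$$
y_1^2-y_2^2=\big(x_1-x_2\big)\big(a+x_1^2+x_1x_2+x_2^2\big).
$$
This is the product of a line and a three-dimensional node, so it is
terminal. If some $P_i$ is a smooth point of the cubic, then $W$ is locally
smooth over $W_2$.

If all $P_i$ are at the node of a nodal cubic, then $W$ is locally the
product of a line and the toric variety $\{u_1v_1=u_2v_2=u_3v_3\}$. The
latter is given by the cone over the unit cube, whose only lattice points are
its vertices. So it is terminal.

Only the origin is left. Let $u$ be the valuation of a divisor over the
origin on an equivariant resolution. Let $\epsilon$ be the minimum of
$u(h)/\deg h$ over the generators $h=x_i,y_i,a$ of the affine coordinate
ring. Then $\epsilon\geqslant 1/4$, and $u_0=u-\epsilon\deg$ has a center on
$W$ that is different from the origin. So
$A(\eta,u)=A(\eta,u_0)+7\epsilon>1$.
\end{proof}

The field $L_3$ has homogeneous generators of weights $1,1,1,2,2$. This is
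known from the work of Lekili and Polishchuk \cite{LP19}, and we give the
formulas that we need. Put
$$
s_{ij}=\frac{y_i+y_j}{x_i-x_j}=\frac{a+x_i^2+x_ix_j+x_j^2}{y_i-y_j}.
$$
The first equalities express the $y_i$ as polynomials in the $s_{ij}$ and the
$x_i$. The second ones then do the same for $a$, and the equation of the
curve does it for $b$. Comparing two of the expressions for $a$, we find that
$$
x_1+x_2+x_3=-\big(s_{12}s_{23}+s_{23}s_{31}+s_{31}s_{12}\big).
$$
So $L_3=\CC(z)$ for $z=(s_{12},s_{23},s_{31},x_1,x_2)$, and we get a
birational morphism $\Af^5\to W$.

Put $G=(a,b)\colon\Af^5\to\Af^2$. The group law commutes with $\CC^*$, so
$\Gamma(G)=\GL_3(\ZZ)$. By Lemma~\ref{lemma:cube}, the form $\eta$ is regular
on $\Af^5$. It has the same weight as $dz$, so the two forms are
proportional. Thus $W$ is a Calabi--Yau model of $G$.

For a primitive vector $m\in\ZZ^3$, let $B_m=B_{-m}$ be the closure in $W$ of
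the divisor $\sum m_iP_i=O$ on $C^3$. The group $\GL_3(\ZZ)$ permutes these
divisors through its linear action on the vectors $m$. The formulas above
show that the poles of the functions $z$ are the divisors $P_i=O$ and
$P_i=P_j$. So $\partial$ corresponds to the six vectors
$$
e_1,\quad e_2,\quad e_3,\quad e_1-e_2,\quad e_1-e_3,\quad e_2-e_3.
$$

Consider the linear map that fixes $e_1$ and $e_3$ and sends $e_2$ to
$e_3-e_2$. Up to sign, it permutes five of these vectors, and it sends
$e_1-e_2$ to $e_1+e_2-e_3$. So it exchanges $B_{e_1-e_2}$. This is the basic
step of Selling's reduction of ternary quadratic forms.

The six vectors are the positive roots of a root system of type $A_3$, whose
Weyl group acts transitively on $\partial$. So every divisor in $\partial$ is
exchanged by an element of $\GL_3(\ZZ)$, and
Proposition~\ref{proposition:rigid} completes the proof of
Theorem~\ref{theorem:rigid}.

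\end{document}
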